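\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\title[Deforming conic bundle manifolds without flops]{The versal deformation of conic bundle manifolds by extension across two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}[1]{\alpha_{#1}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
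\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notational convention}

\begin{document}

\begin{abstract}
Certain modifications of conic bundles over $\P^1\times\P^1$, among them the
LeBrun twistor spaces over $\P^2\#\P^2\#\P^2$, deform to small resolutions of
double solids. Kreu\ss ler and Stevens constructed this deformation and showed
that it is versal for the manifold together with two surfaces. We give a short
proof of their theorem. Two explicit charts replace the flops and contractions
of the total space, and versality follows by lifting homogeneous coordinates.
\end{abstract}

\maketitle

\section*{Introduction}
This paper gives a short proof of a theorem of Kreu\ss ler and Stevens
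\cite{ks} on the deformations of a class of Moishezon threefolds.

The threefolds come from twistor theory \cite{ahs}. Over $\P^2\#\P^2\#\P^2$ one
has the twistor spaces of LeBrun \cite{lb1}, which are modifications of conic
bundles (see also Kurke \cite{ku}), and the small resolutions of double solids
studied by Poon \cite{po} and by Kreu\ss ler and Kurke \cite{kk}. By the theory
of Donaldson and Friedman \cite{df}, the first kind deforms to the second. The
infinitesimal deformations of LeBrun's spaces were studied by Campana \cite{ca}
and LeBrun \cite{lb2}. Equations for the deformation were found in \cite{ks}, in
answer to a question of Kurke.

To state the result, let $\vp$ be a form of bidegree $(3,3)$ on the quadric
$Q=\P^1\times\P^1\subset\P^3$, defining a reduced curve $D$ with smooth
branches. The conic bundle
\begin{equation}\label{conic}
W\colon\quad w_1w_2=\vp\, w_0^2
\end{equation}
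has two sections $E_i\colon w_0=w_i=0$. They can be blown down along opposite
rulings, to curves $C_1$, $C_2$ on a threefold $Z$. Following \cite{ks}, we call
any small resolution $\wt Z$ of $Z$ an \emph{SRCB manifold}. A tangent plane
$L=0$ cuts $Q$ in two lines, which are required not to be components of $D$.
Over them lie two surfaces $\wt S_1,\wt S_2\subset\wt Z$.

Let $K$ be a cubic form which restricts to $\vp$. In the total space of
$\co_{\P^3}(2)^{\oplus2}$, consider the equations
\begin{equation}\label{family}
y_1y_2=KL\;,\qquad \al2y_1+\al1y_2=Q\;.
\end{equation}
As $\al1$, $\al2$, $K$ and $L$ vary, they define a family $\cy$, with subspaces
$\cR_1\colon L=y_2=0$ and $\cR_2\colon L=y_1=0$. If $K$ is given as a product,
then its factors are varied separately. The base space $\Pi$ is the germ, at the
given forms and $\al1=\al2=0$, of the locus where the singularities keep their
total $\delta$-invariant. The central fibre of $\cy$ and the manifold $\wt Z$
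have an open set $U$ in common, whose complement in $\wt Z$ is a curve.

\begin{theorem*}
The germ $\Pi$ is smooth. The deformation of $U$ given by $(\cy,\cR_1,\cR_2)$
extends uniquely to a deformation $(\wt\cz,\wt\cs_1,\wt\cs_2)\to\Pi$ of the
triple $(\wt Z,\wt S_1,\wt S_2)$, and this deformation is versal. Its fibres
are SRCB manifolds for $\al1=\al2=0$. For $\al1\al2\ne0$ they are small
resolutions of the double solids with branch surface $Q^2=4\al1\al2KL$.
\end{theorem*}

By uniqueness, this family is the one constructed in \cite{ks}, see
Remark~\ref{same}. We therefore obtain the main theorem of that paper, under the
same hypotheses. In particular, the two lines may touch $D$ or pass through its
singular points.

The only earlier proof we know is the original one. It compactifies $\cy$ in a
$\P^2$-bundle, which creates extra components over $\al1\al2=0$, and removes
these by flopping two families of ruled surfaces and then contracting. It treats
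$\Pi$ by means of equi-intersectional strata, and proves versality by computing
the tangent cohomology of $W$, of its resolution, of $\wt Z$ and of the triple.

We replace these steps as follows. By Hartogs' theorem, a deformation of a
smooth threefold is determined outside any curve. A small resolution of $\cy$
already contains a deformation of $\wt Z\setminus(C_1\cup C_2)$, so only one
chart along each $C_i$ is missing, and the Morse lemma supplies it. The
smoothness of $\Pi$ is reduced to a classical fact about curves by one
application of the implicit function theorem. For versality, we show that lifting
the homogeneous coordinates of $\P^1\times\P^1$ to a first order deformation of
the triple imposes at most two conditions. If they lift, the deformation comes
from changing $\vp$, and the parameters $\al1$, $\al2$ account for the rest. No
cohomology of a tangent sheaf is computed.

Equations \eqref{family}, the definition of $\Pi$, the map \eqref{iota} and the
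idea of deforming a triple are all due to \cite{ks}, but we use no result from
that paper. Comparing deformations outside a set of large codimension is an old
device, cf.\ \cite{sch}. Lemma~\ref{normal} is in the spirit of Tougeron's
implicit function theorem \cite{to}, and the chart \eqref{model} is a line
bundle over Atiyah's simultaneous resolution of the surface node \cite{at}.

The first section describes SRCB manifolds in homogeneous coordinates, and the
second treats their first order deformations. In the third we construct the
family and prove the main theorem. The last section identifies the general
fibre.

\begin{notation}
We view $x=(x_0,x_1,x_2,x_3)$ as the matrix
$\left(\begin{smallmatrix}x_0&x_1\\x_2&x_3\end{smallmatrix}\right)$. The letter
$Q$ denotes both the form $\det x$ and its zero set, which is parametrised by
$x=s\otimes t=(s_0t_0,s_0t_1,s_1t_0,s_1t_1)$. We choose coordinates in which the
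given tangent plane is $x_0=0$. We put $\tau=\al1\al2$. For a product
$f=\prod f_j$ we write $\hat f_j=f/f_j$.
\end{notation}

\section{SRCB manifolds}\label{sec:srcb}
Let $(\C^*)^2$ act on the affine hypersurface $w_1w_2=\vp(s,t)$ in $\C^6$ with
weights
\[
\deg s_i=(1,0),\quad \deg t_i=(0,1),\quad \deg w_1=(2,1),\quad \deg w_2=(1,2)\;.
\]
The threefold $Z$ is glued from the quotients of three open subsets:
\[
Z^0\colon\ s\ne0,\ t\ne0\;,\qquad V_1\colon\ t\ne0,\ w_2\ne0\;,\qquad
V_2\colon\ s\ne0,\ w_1\ne0\;.
\]
Indeed, $Z^0$ is the part $w_0\ne0$ of \eqref{conic}. On $V_1$ we can eliminate
$w_1$, and find the total space of $\co(-2)^{\oplus2}$ over the $t$-line, with
zero section $C_1\colon s=0$. The map
$(s;t;w_0:w_1:w_2)\mapsto(w_0s,t,w_2)$ from the part $w_2\neq0$ of $W$ to $V_1$
is the blow-up of $C_1$, with exceptional divisor $E_1$. The chart $V_2$ is
similar.

Thus $Z$ is a complete algebraic variety with line bundles $\co(c,d)$, of which
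the coordinates are sections. We use the same notation on $\wt Z$. The two
surfaces are
\[
\wt S_1\colon s_0=0\;,\qquad \wt S_2\colon t_0=0\;.
\]
We write $\wt Z^0=\wt Z\setminus(C_1\cup C_2)$.

Near a point of $Q$ write $\vp=f_1\cdots f_r$, where each $f_j$ defines a smooth
branch or is a unit. The smooth charts $u_jv_j=f_j$, glued by $v_ju_{j+1}=1$,
form a small resolution of $w_1w_2=\vp$ by means of
\begin{equation}\label{small}
w_1=f_1\cdots f_{j-1}u_j\;,\qquad w_2=v_jf_{j+1}\cdots f_r\;.
\end{equation}
A unit factor only adds a redundant chart. Every small resolution of the
singularity arises in this way from an ordering of the branches
\cite[p.~676]{fr}, \cite{ka}. If the $f_j$ depend on parameters, the same
formulas give a simultaneous resolution.

The central fibre of \eqref{family} is the affine conic bundle
$Y\colon y_1y_2=s_0t_0\vp$ over $Q$. Let $\wt Y$ be its small resolution given
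locally by the ordered factors $t_0,f_1,\dots,f_r,s_0$, where $f_1,\dots,f_r$ is
the ordering which defines $\wt Z$.

\begin{lemma}\label{embed}
The formulas
\begin{equation}\label{iota}
x=s\otimes t\;,\qquad y_1=t_0w_1\;,\qquad y_2=s_0w_2
\end{equation}
define an open embedding $\wt Z^0\subset\wt Y$.
\end{lemma}

\begin{proof}
Omit the first and the last chart of $\wt Y$. By \eqref{small}, the remaining
charts are those of $\wt Z^0$, and \eqref{iota} holds on them.
\end{proof}

Let $\Sigma\subset Q$ be the finite set of singular points of the curve
$s_0t_0\vp=0$, and let $U$ be the part of $\wt Z^0$ over $Q\setminus\Sigma$. Then
$\wt Z\setminus U$ is a curve, and $U$ is also an open subset of the smooth locus
of $Y$.

We need some facts on curves. Let $f=f_1\cdots f_r\in\C\{\xi,\eta\}$ be reduced
with smooth branches. Its conductor ideal $\fc$ consists of the germs whose
restriction to each branch $f_j=0$ is divisible by $\hat f_j$. The following is
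standard, see \cite[Sect.~II.2.6, II.2.7]{gls} and \cite{dh}.

\begin{theorem}\label{delta}
In a deformation of the curve germ $f=0$, the sum of the $\delta$-invariants of
a fibre is upper semicontinuous. In the base of the miniversal deformation, the
locus where it is constant is smooth, with tangent space
$\fc/(f,f_\xi,f_\eta)$. Over this locus the equation of the family is a product
of deformations of the $f_j$.
\end{theorem}

A form is \emph{adjoint} to a curve on $Q$ if it lies in $\fc$ at every singular
point. The first part of the next lemma is the classical argument for the
smoothness of Severi varieties; it plays the same role in \cite{ks}.

\begin{lemma}\label{adjoint}
Let $\Gamma\colon\chi=0$ be a reduced curve of type $(d,d)$ on $Q$ with smooth
branches.
\begin{enumerate}
\item The forms of degree $d$ on $\P^3$ map onto $\bigoplus_o\co_{Q,o}/\fc$,
where $o$ runs over the singular points of $\Gamma$.
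\item If $\chi=\prod\chi_i$ with $\chi_i$ of bidegree $(d_i,d_i)$, then every
adjoint form $\psi$ of bidegree $(d,d)$ is a sum $\sum\psi_i\hat\chi_i$ with
$\psi_i$ adjoint to $\chi_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H^1(\co_Q)=0$, each section of $\co_\Gamma(d,d)$ comes from a form on $Q$,
and hence from one on $\P^3$. Let $\nu\colon\wt\Gamma\to\Gamma$ be the
normalisation. By adjunction,
$\fc\,\co_\Gamma(d,d)=\nu_*(\omega_{\wt\Gamma}\otimes\nu^*\co(2,2))$. This sheaf
has no $H^1$, which gives (1).

On the curve $\chi_i=0$, the quotient $\psi/\hat\chi_i$ lies in the conductor of
that curve. So it is regular and comes from an adjoint form $\psi_i$. The
difference $\psi-\sum\psi_i\hat\chi_i$ vanishes on $\Gamma$. It is therefore a
constant multiple of $\chi$, which we absorb in the first term.
\end{proof}

\section{Infinitesimal deformations}\label{sec:inf}
We regard a deformation of a manifold $M$ as a germ along $M$. It can thus be
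restricted to open subsets of $M$, and glued from such restrictions. If $M$ is
compact, it has a proper representative. A map of deformations which is the
identity on $M$ is an isomorphism. A deformation of the triple
$(\wt Z,\wt S_1,\wt S_2)$ is a deformation of $\wt Z$ with two effective Cartier
divisors restricting to $\wt S_1$ and $\wt S_2$. This is the same as a
deformation of the map $\wt S_1\amalg\wt S_2\to\wt Z$.

\begin{lemma}\label{hartogs}
Let $A$ be a curve in a smooth threefold $M$. Consider deformations of $M$ over
a base $T$ which is a smooth germ or $\Spec\C[\ep]$, $\ep^2=0$.
\begin{enumerate}
\item A section of a line bundle on a deformation, given along $M\setminus A$,
extends uniquely across $A$.
\item An isomorphism between two deformations, given along $M\setminus A$,
extends uniquely across $A$. If it identifies two Cartier divisors along
$M\setminus A$, it does so everywhere.
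\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is local, so we may consider functions on $M\times T$. For
$T=\Spec\C[\ep]$ it is Riemann's second extension theorem. For smooth $T$, take
a neighbourhood $\Delta\times\Delta'\subset\C\times\C^2$ of a point of $A$, a
product of balls, such that $A$ misses the compact set
$\overline\Delta\times\partial\Delta'$. The function is holomorphic near this
set in $M\times T$, so it extends by Hartogs' theorem. The extension agrees with
the given function along the connected set $(\Delta\times\Delta')\setminus A$.

For (2), apply (1) to the pull-backs of local coordinates, and to the quotient
of local equations of the two divisors and its inverse.
\end{proof}

\begin{lemma}\label{cohom}
Let $R_{c,d}$ be the space of forms of bidegree $(c,d)$ in $s,t$. On $\wt Z$ the
following hold.
\begin{enumerate}
\item $H^0(\co(c,d))=R_{c,d}\oplus\bigoplus_{k\ge1}
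\bigl(R_{c-2k,d-k}\,w_1^k\oplus R_{c-k,d-2k}\,w_2^k\bigr)$.
\item $h^1(\co(1,0))\le1$ and $h^1(\co(0,1))\le1$.
\item The map $H^1(\co(2,1))\oplus H^1(\co(1,2))\to H^1(\co(3,3))$ sending
$(\theta_1,\theta_2)$ to $w_2\theta_1+w_1\theta_2$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The singularities of $Z$ are rational, so we may compute on $Z$, and by GAGA we
may do so algebraically. The complement of $Z^0$ has codimension two and lies in
the smooth locus. Hence restriction to $Z^0$ is bijective on $H^0$ and injective
on $H^1$. The map $Z^0\to Q$ is affine, and the direct image of $\co(c,d)$ is
\[
\co_Q(c,d)\oplus\bigoplus_{k\ge1}
\bigl(\co_Q(c-2k,d-k)\,w_1^k\oplus\co_Q(c-k,d-2k)\,w_2^k\bigr)\;.
\]
This gives (1). A line bundle on $Q$ has non-zero $H^1$ only if one of its
degrees is $\ge0$ and the other is $\le-2$. For $(c,d)=(1,0)$ the only such
summand is $\co_Q(0,-2)w_2$, with $h^1=1$. By symmetry we get (2). For $(2,1)$
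the only one is $\co_Q(0,-3)w_2^2$, and for $(1,2)$ it is $\co_Q(-3,0)w_1^2$.
Multiplication by $w_2$ and $w_1$, respectively, maps them isomorphically onto
two different summands for $(3,3)$. This gives (3).
\end{proof}

Let $T^1$ be the space of deformations $(\cx,\cs_1,\cs_2)$ of the triple over
$\Spec\C[\ep]$. On $\cx$ the bundle $\co(c,d)$ extends as
$\co(c\,\cs_1+d\,\cs_2)$, and $s_0$, $t_0$ have canonical lifts. Let
$T^1_0\subset T^1$ consist of the deformations to which $s_1$ and $t_1$ lift as
well.

\begin{proposition}\label{first}
The set $T^1_0$ is a linear subspace of codimension at most two. On a
deformation in $T^1_0$ one can lift $w_1$ and $w_2$ in such a way that
\begin{equation}\label{psi}
w_1w_2=\vp(s,t)+\ep\psi(s,t)\;,
\end{equation}
where $\psi\in R_{3,3}$ is adjoint to $D$.
\end{proposition}

\begin{proof}
The differences of local lifts of a section $f$ of $\co(c,d)$ define the
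obstruction $\ob(f)\in H^1(\co(c,d))$ to lifting it. This class depends linearly
on the deformation, and satisfies the Leibniz rule in $f$. So the first claim
follows from Lemma~\ref{cohom}(2).

If $s$ and $t$ lift, then $w_2\ob(w_1)+w_1\ob(w_2)=\ob(\vp)=0$. By
Lemma~\ref{cohom}(3), both $w_i$ lift. By Lemma~\ref{cohom}(1), the lifts satisfy
\[
w_1w_2=\vp(s,t)+\ep(\psi+a_1w_1+a_2w_2)
\]
with forms $\psi,a_1,a_2$ in $s,t$. Replacing $w_1$ by $w_1-\ep a_2$ and $w_2$
by $w_2-\ep a_1$ gives \eqref{psi}.

Let $\xi,\eta$ be coordinates on $Q$ at a singular point of $D$, and let $f_j=0$
be a branch there. The smooth arc $w_1=w_2=f_j=0$ in $Z$ lifts to $\wt Z$,
because the resolution is proper. Trivialise $\cx$ near the centre of the lifted
arc. The terms of order $\ep$ in \eqref{psi} show that there $\psi$ lies in the
ideal $(w_1,w_2,\vp_\xi,\vp_\eta)\co_{\wt Z}$. On the arc this ideal is generated
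by $\hat f_j$. So $\psi$ is adjoint.
\end{proof}

We shall use the usual criterion for versality. The triple has a versal
deformation, obtained from the relative Douady space \cite{pou} of the Kuranishi
family \cite{do}. Hence it has a semiuniversal one \cite[Satz 5.2]{fl}. A map
from a smooth germ which is onto on Zariski tangent spaces is a submersion onto
a smooth germ. Therefore \emph{a deformation of the triple with smooth base is
versal if its Kodaira--Spencer map to $T^1$ is surjective}.

\section{A versal family}\label{sec:family}

\subsection{The family $\cy\to\Pi$}
Fix a cubic form restricting to $\vp$, and write it as a product
$K=K_1\cdots K_m$ of forms of positive degree. We allow $m=1$, and the factors
need not be irreducible. Put $K_0=L$, with initial value $x_0$. Let each $K_i$
vary in an affine hyperplane not containing the origin, that is, in a chart of
the projective space of forms. Let $(B,p)$ be the germ of the space of parameters
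$b=(\al1,\al2,K_0,\dots,K_m)$ at $\al1=\al2=0$ and the given forms. The degrees
$(3)$, $(2,1)$ and $(1,1,1)$ for the factors of $K$ give the germs of the three
parameter spaces used in \cite{ks}.

Equations \eqref{family} define $\cy\to B$, with fibres $Y_b$ and $Y_p=Y$. The
singular points of $Y$ are the points $y_1=y_2=0$ over $\Sigma$. At $o\in\Sigma$
we pass to an affine chart of $\P^3$ and take local coordinates $\xi,\eta,q$ with
$q=Q$. We put $\Phi=KL$. Let $q=q(\xi,\eta;b)$ be the solution near $0$ of the
first of the following equations, and let the second define $g(\xi,\eta;b)$:
\begin{equation}\label{defg}
q=2\tau\Phi_q\;,\qquad g=\Phi-\tau\Phi_q^2\;.
\end{equation}

\begin{lemma}\label{normal}
Near the singular point over $o$, a change of the coordinates $y_1,y_2$, which
is the identity for $b=p$, transforms $\cy$ into $y_1'y_2'=g(\xi,\eta;b)$. Up to
a unit, $g$ is a product $g_0\cdots g_m$, where $g_i=K_i|_Q$ for $\tau=0$.
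\end{lemma}

\begin{proof}
Eliminating $q$, we see that $\cy$ is the zero set of
$y_1y_2-\Phi(\xi,\eta,\al2y_1+\al1y_2)$. As a function of $y_1,y_2$ this has a
non-degenerate critical point, at $y_i=\al i\Phi_q$, with critical value $-g$.
So the first claim is the Morse lemma with parameters.

Let $k_i$ and $c_i$ be the values of $K_i$ and $\partial K_i/\partial q$ at
$q=q(\xi,\eta;b)$, and let $k=\prod k_i$. Then
$g=k-\tau(\sum c_i\hat k_i)^2$. As $k$ divides $\hat k_i\hat k_j$ for $i\ne j$,
we have
\[
g=(1-\tau e)k-\tau\sum c_i^2\hat k_i^2\;,\qquad
\prod(k_i+h_i\hat k_i)=(1+a(h))k+\sum h_i\hat k_i^2\;.
\]
Here $e$ is holomorphic, and $a$ is a polynomial in the unknowns $h_i$, with
holomorphic coefficients and without constant term. By the implicit function
theorem, the system $(1-\tau e)h_i=-\tau c_i^2(1+a(h))$ has a solution which
vanishes for $\tau=0$. We take $g_i=k_i+h_i\hat k_i$.
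\end{proof}

\begin{defn}
The base space $\Pi\subset B$ is the germ of the set of $b$ such that, for every
$o\in\Sigma$, the curve $g(\xi,\eta;b)=0$ has the same total $\delta$-invariant
near $o$ as for $b=p$. We denote by $\Lambda\subset\Pi$ the locus $\al1=\al2=0$.
\end{defn}

\begin{proposition}\label{base}
The germ $\Pi$ is smooth, and $(\al1,\al2)\colon\Pi\to\C^2$ is a submersion. The
space $T_p\Lambda$ consists of the tangent vectors $(0,0,\dot K_0,\dots,\dot K_m)$
of $B$ with each $\dot K_i|_Q$ adjoint to the curve $K_i=Q=0$. Over $\Pi$, the
function $g$ is a product of deformations of the branches of $s_0t_0\vp$ at $o$.
\end{proposition}

\begin{proof}
The total $\delta$-invariant of $g$ is
$\sum\delta(g_i)+\sum_{i<j}(g_i\cdot g_j)$. The intersection numbers are
constant, and each $\delta(g_i)$ is upper semicontinuous. So $\Pi$ is the locus
where all $\delta(g_i)$ are constant. The $g_i$, for all $i$ and $o$, induce a
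map from $B$ to a product of miniversal base spaces, and $\Pi$ is the preimage of
the product of the $\delta$-constant strata. For $\al1=\al2=0$ we have
$g_i=K_i|_Q$, and the $K_i$ vary independently. By Theorem~\ref{delta} and
Lemma~\ref{adjoint}(1), already the restriction of the map to $\al1=\al2=0$ is
transverse to the product of the strata. All claims now follow from
Theorem~\ref{delta}.
\end{proof}

From now on $b$ varies in $\Pi$. By the proposition, we may cancel $\al1$ and
$\al2$ in identities between holomorphic functions. The next lemma provides the
coordinates for the charts along $C_1$ and $C_2$.

\begin{lemma}\label{morse}
There is a holomorphic map germ $\Psi\colon(\C^4\times\Pi,(0,p))\to\C^4$ of the
form $\Psi(x;b)=A(b)x+O(|x|^2)$, with $A(p)=\mathrm{id}$ and $(Ax)_0=L(x)$, such
that
\begin{equation}\label{Psi}
Q(\Psi)-\tau\Psi_0=Q-\tau L-K\;.
\end{equation}
\end{lemma}

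\begin{proof}
Consider the function $f=Q-L-\tau K$ on $\C^4$. For $b=p$ it equals $Q(x-P_0)$,
where $P_0=(0,0,0,1)$. So it has a unique critical point $P(b)$ near $P_0$. We
first show that $f(P)=0$. (For general $K$, this amounts to the explicit
description of the base space in \cite[Sect.~3.1]{ks}.)

At $o=(0:0:0:1)\in\Sigma$ take the coordinates $x=(q+\xi\eta,\xi,\eta,1)$. The
points near $P_0$ are the $x/z$ with $z$ near $1$. Put
\[
F=-z^3f(x/z)=z^2L-zq+\tau K\;.
\]
For $b=p$ we have $F=z(z-1)q+z^2\xi\eta$. So, as a function of $(z,q)$, it has a
non-degenerate critical point near $(1,0)$, and the critical value
$G(\xi,\eta;b)$ is a deformation of $\xi\eta$. Where $G=0$, we have
$F_z=F=F_q=0$ at this critical point, that is,
\[
q=2zL\;,\qquad \tau K=z^2L\;,\qquad z=z^2L_q+\tau K_q\;.
\]
It follows that $\tau\Phi_q=L(\tau K_q+z^2L_q)=zL$. Thus $q$ solves the first
equation \eqref{defg}, and $\tau g=\tau KL-z^2L^2=0$. By the Nullstellensatz,
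every prime factor of $G$ divides $\al1\al2g$. Neither $\al i$ divides $G$. So
Proposition~\ref{base} shows that $G$ is a product of two factors, deforming
$\xi$ and $\eta$. Their common zero gives a critical point of $F$, and hence of
$f$, with value zero. Therefore $f(P)=0$.

Now let $h=Q-\tau L-K$. As $h(\tau x)=\tau^2f(x)$, the point $\tau P$ is a
critical point of $h$ with value zero. For $b=p$ the quadratic part of $h$ is
$Q$. By the Morse lemma with parameters, $h=\det M$ for a matrix $M(x;b)$ with
$M(\tau P;b)=0$ and $M(x;p)=x+O(|x|^2)$. Then $M(0;b)=-\tau N(b)$ with
$N(p)=P_0$, and $N$ has rank one because $h(0)=0$. Multiplying $M$ on both sides
by matrices in $\mathrm{SL}_2$, which depend on $b$ and equal $1$ at $p$, we
arrange that $N=P_0$ for all $b$.

Put $\Psi=M+\tau P_0$. Then $\Psi(0;b)=0$ and $h=\det M=Q(\Psi)-\tau\Psi_0$. The
linear terms of this identity give $(Ax)_0=L(x)$.
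\end{proof}

\subsection{The family $\wt\cz\to\Pi$}
On $U$ the forms $K$ and $L$ have no common zero. Where $L\ne0$, the $\cR_i$ are
empty. Where $K\ne0$, we have $L=y_1y_2/K$, so $\cR_1$ and $\cR_2$ are the
divisors of $y_2$ and $y_1$. By \eqref{iota} they restrict to $\wt S_1$ and
$\wt S_2$, as the $w_i$ are units there. So $(\cy,\cR_1,\cR_2)|_U$ is a
deformation of the restriction of our triple to $U$.

\begin{defn}
Let $T\to\Pi$ be a map of germs, with $T$ smooth or $\Spec\C[\ep]$. An
\emph{extension of $\cy$ over $T$} is a deformation of
$(\wt Z,\wt S_1,\wt S_2)$ over $T$ whose restriction to $U$ is isomorphic to the
pull-back of $(\cy,\cR_1,\cR_2)|_U$.
\end{defn}

By Lemma~\ref{hartogs}, any two extensions over $T$ are isomorphic.

\begin{proposition}\label{exist}
There is an extension $(\wt\cz,\wt\cs_1,\wt\cs_2)$ of $\cy$ over $\Pi$. The
sections $s_0$, $t_0$, $x=s\otimes t$, $w_1$, $w_2$ lift to the bundles
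$\co(c,d)=\co(c\,\wt\cs_1+d\,\wt\cs_2)$ in such a way that
\begin{equation}\label{three}
L(x)=s_0t_0\;,\qquad K(x)=w_1w_2\;,\qquad Q(x)=\al1s_0w_2+\al2t_0w_1\;.
\end{equation}
\end{proposition}

\begin{proof}
We first deform $\wt Z^0$. By Lemma~\ref{normal} and Proposition~\ref{base}, the
formulas \eqref{small} resolve the singularities of $\cy\to\Pi$ simultaneously,
with central fibre $\wt Y$. Let $\wt\cz^0$ be the restriction of this deformation
to the open set $\wt Z^0$ of Lemma~\ref{embed}.

On the manifold $\wt\cz^0$, let $\wt\cs_1$ be the greatest common divisor of $L$
and $y_2$, and $\wt\cs_2$ that of $L$ and $y_1$. Along $U$ these are $\cR_1$ and
$\cR_2$. So there $\wt\cs_i$ restricts to $\wt S_i$, and $\wt\cs_1+\wt\cs_2$ is
the divisor of $L$. Both statements then hold everywhere, since the complement of
$U$ is a curve. Let $s_0$, $t_0$ be the canonical sections of $\co(\wt\cs_1)$,
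$\co(\wt\cs_2)$. We identify the pull-back of $\co_{\P^3}(1)$ with $\co(1,1)$ by
$L(x)=s_0t_0$, and put $w_1=y_1/t_0$ and $w_2=y_2/s_0$. Then \eqref{family}
becomes \eqref{three}.

Next we extend across $C_1$. Let $\cv_1\to\Pi$ be the quotient by $(\C^*)^2$ of
the set of $(t_0,t_1,s_0',x_2',x_3',w_2;b)$ with $t\ne0$, $w_2\ne0$ and
\begin{equation}\label{model}
t_0x_3'-t_1x_2'=\al1w_2\;,
\end{equation}
where a primed variable has the same weight as the unprimed one. This is a
bundle of affine planes over $\P^1\times\Pi$. Its central fibre is $V_1$, with
$s_0'=s_0$ and $(x_2',x_3')=s_1(t_0,t_1)$. We claim that $\cv_1$ and $\wt\cz^0$
are isomorphic along $V_1\setminus C_1$.

On this part of $\wt\cz^0$ we have $w_2\ne0$, and we put $\la=\al2t_0/w_2$. The
components of $\la x$ are functions, and they vanish on the central fibre. Hence
\[
x'=\la^{-1}\Psi(\la x)=Ax+\la(\cdots)
\]
is a holomorphic section of $\co(1,1)^{\oplus4}$, equal to $x$ on the central
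fibre. As $(Ax)_0=s_0t_0$, we can write $x_0'=s_0't_0$, where $s_0'$ lifts $s_0$.
Substitute $\la x$ in \eqref{Psi}, divide by $\la^2$, and use
$\tau t_0=\la\al1w_2$. By \eqref{three}, the result is
\[
Q(x')-\al1s_0'w_2=Q(x)-\al1s_0w_2-\al2t_0w_1=0\;.
\]
In other words, $x_1'x_2'=s_0'(t_0x_3'-\al1w_2)$. So we can define a lift of
$t_1$ by
\[
t_1=\frac{x_1'}{s_0'}=\frac{t_0x_3'-\al1w_2}{x_2'}\;.
\]
On $V_1\setminus C_1$ the two denominators vanish together only on the curve
$s_0=t_0=0$, so this lift is holomorphic by Lemma~\ref{hartogs}. The sections
$t_0,t_1,s_0',x_2',x_3',w_2$ satisfy \eqref{model}. They define a map to $\cv_1$
over $\Pi$ which is the identity on $V_1\setminus C_1$. This proves the claim,
and also identifies the bundles $\co(c,d)$ with those given by the weights on
$\cv_1$.

Transposing $x$, and interchanging $s$ with $t$, $w_1$ with $w_2$ and $\al1$ with
$\al2$, we get a deformation $\cv_2$ of $V_2$ in the same way. We restrict the
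$\cv_i$ to disjoint neighbourhoods of the $C_i$ and glue them to $\wt\cz^0$. The
result is a deformation $\wt\cz$ of $\wt Z$, with line bundles $\co(c,d)$. By
Lemma~\ref{hartogs}, the sections $s_0,t_0,x,w_1,w_2$ and Equations
\eqref{three} extend to it. We let $\wt\cs_1$ and $\wt\cs_2$ be the divisors of
$s_0$ and $t_0$.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
The fibres of $\wt\cz\to\Pi$ over $\Lambda$ are SRCB manifolds, and
$(\wt\cz,\wt\cs_1,\wt\cs_2)\to\Pi$ is a versal deformation of
$(\wt Z,\wt S_1,\wt S_2)$.
\end{theorem}

\begin{proof}
Over $\Lambda$ we have $g_i=K_i|_Q$. So $L|_Q$ remains a product of two linear
forms, which we take as $s_0$ and $t_0$, and $K|_Q$ is locally a product of
deformations of the branches of $\vp$. The construction of
Section~\ref{sec:srcb}, applied to $K|_Q$, gives a family of SRCB manifolds with
two surfaces over $\Lambda$. By \eqref{iota} it is an extension of $\cy$. Hence
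it is the restriction of our family to $\Lambda$.

As $\Pi$ is smooth, it remains to show that the Kodaira--Spencer map
$\rho\colon T_p\Pi\to T^1$ is surjective. We prove the inclusions
\[
T^1_0\subset\rho(T_p\Lambda)\qquad\text{and}\qquad
\rho^{-1}(T^1_0)\subset T_p\Lambda\;.
\]
They suffice. Indeed, $T_p\Lambda$ has codimension two in $T_p\Pi$, so by the
second inclusion the map $T_p\Pi\to T^1/T^1_0$ has rank at least two. It is
therefore onto, by Proposition~\ref{first}. Then $\rho$ is onto by the first
inclusion.

Take a deformation in $T^1_0$, with Equation \eqref{psi}. By
Lemma~\ref{adjoint}(2) and Proposition~\ref{base}, there is a vector
$v\in T_p\Lambda$ with $\dot L=0$ for which $\dot K|_Q$ differs from $\psi$ by a
constant multiple of $\vp$. Multiplying $w_1$ by a factor $1+c\ep$, we may assume
that $\dot K|_Q=\psi$. Then \eqref{iota} shows that the deformation is an
extension of $\cy$ over $v\colon\Spec\C[\ep]\to\Pi$. So it equals $\rho(v)$.

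Conversely, let $v=(\dot\alpha_1,\dot\alpha_2,\dots)\in T_p\Pi$ with
$\rho(v)\in T_0^1$. On this deformation $s$ and $t$ lift, so
$x=s\otimes t+\ep\dot x$, where the components of $\dot x$ lie in
$H^0(\co(1,1))=R_{1,1}$. Hence $Q(x)\in\ep R_{2,2}$. On the other hand,
$Q(x)=\ep(\dot\alpha_1s_0w_2+\dot\alpha_2t_0w_1)$ by \eqref{three}. The sum in
Lemma~\ref{cohom}(1) is direct, so $\dot\alpha_1=\dot\alpha_2=0$ and
$v\in T_p\Lambda$.
\end{proof}

\begin{remark}\label{same}
The base space in \cite{ks} is locally isomorphic to the $\delta$-constant
stratum; its points also record a choice of small resolution. Its germ at any
point of the locus of SRCB manifolds is therefore one of our germs $\Pi$. The
family there is obtained from a compactification of $\cy$ by modifications along
the singular points of the fibres, the components at infinity, and two families
of ruled surfaces, which meet $Y$ in $s_0=y_1=0$ and $t_0=y_2=0$. These closed
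sets miss $U$, and the two divisors are the transforms of the $\cR_i$. So that
family is an extension of $\cy$, and by Lemma~\ref{hartogs} it is isomorphic to
ours. Thus Theorem~\ref{main} gives its versality at every point of that locus.
\end{remark}

\section{The fibres over $\al1\al2\ne0$}\label{sec:double}
For $\tau\ne0$, Equations \eqref{family} are equivalent to
$(\al2y_1-\al1y_2)^2=Q^2-4\tau\Phi$, so $Y_b$ is a double solid. The following
completes the proof of the theorem in the Introduction.

\begin{proposition}
For $b\in\Pi$ near $p$ with $\tau\ne0$, the sections $x$, $y_1=t_0w_1$ and
$y_2=s_0w_2$ define a small resolution $\wt Z_b\to Y_b$.
\end{proposition}

\begin{proof}
At a singular point of $Y_b$ we have $\al2y_1=\al1y_2=Q/2$ and
$Q\,\D Q=2\tau\,\D\Phi$. For $|x|=1$ this gives $Q=O(\tau)$ and $y_i=O(\al i)$.
So, as $b\to p$, the singular points stay bounded and approach those of $Y$. By
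Lemma~\ref{normal} they are isolated. Hence $Y_b$ is normal and irreducible.

On $\wt Z$ the section $x$ vanishes only on $C_1\cup C_2$. At a zero of $x$ near
$C_1$ we have $x'=0$, which contradicts \eqref{model} if $\al1\ne0$. The same
applies to $C_2$. So by \eqref{three} we get a morphism $\wt Z_b\to Y_b$.

The degree of $x\colon\wt Z_b\to\P^3$ is $c_1(\co(1,1))^3$, which can be computed
on the central fibre. On $W$ this bundle becomes $H+E_1+E_2$, where $H$ is the
pull-back of $\co_Q(1,1)$. The $E_i$ are disjoint, with normal bundles
$\co_Q(-1,-2)$ and $\co_Q(-2,-1)$. So $H^3=0$, $H^2E_i=2$, $HE_i^2=-3$ and
$E_i^3=4$, and the degree is $2(6-9+4)=2$. Thus $\wt Z_b\to Y_b$ is
bimeromorphic.

Finally, consider the set of points of $\wt\cz$ where $x=0$ or the map is not an
immersion on the fibre. It is a closed analytic set, given by $x=0$ or by a rank
condition on the $1$-jets of $x,y_1,y_2$. It misses $U$, so by semicontinuity it
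meets $\wt Z_b$ in dimension at most one. Hence no divisor is contracted.
\end{proof}

\end{document}
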